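# Classification of the resolution graphs of wild $\mathbb Z/p$-quotient surface singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A wild $\mathbb Z/p$-quotient singularity is the ring of invariants of an automorphism of order $p$ of a two-dimensional regular local ring of residue characteristic $p$. We determine all resolution graphs of these singularities, solving a problem of Lorenzini. They are the trees that carry an $\mathbb F_p$-labeling satisfying an explicit continued fraction condition at each vertex. The list is the same in equal and in mixed characteristic. In equal characteristic, we also characterize the graphs that come from actions that are free off the closed point.

## 1. Introduction

Let a finite group $G$ act on a regular local ring $B$ of dimension $2$. The ring $B^G$ is called a *quotient singularity*, and it is *wild* if the residue characteristic $p$ divides $|G|$. Its *resolution graph* is the dual graph of its minimal resolution with simple normal crossings, weighted by self-intersection numbers. This is the same datum as the intersection matrix $N$.

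Over $\mathbb C$, Brieskorn [Br] listed the graphs that occur. Each has at most one node.

In the wild case no such list has been available, even for $G=\mathbb Z/p$. For this group, Lorenzini [Lo1] proved that the graph is a tree, that $p$ kills the cokernel of $N$, and that the fundamental cycle satisfies $|Z^2|\le p$. Ito and Schröer [IS] showed that there is a node if the action is free off the closed point. Beyond these restrictions, most of what is known comes from resolving particular families, as in [Ar1], [Lo2] and [LS]. Obus and Wewers [OW] resolved all weak wild quotient singularities on arithmetic surfaces, with the classification problem as their motivation. Lorenzini and Schröer [LS] name the characterization of the matrices $N$ for $G=\mathbb Z/p$ as their long-term goal, and Lorenzini [Lo3] records it as an open problem.

### 1.1. Results and techniques

We solve this problem. A minimal negative definite tree is the resolution graph of a $\mathbb Z/p$-quotient singularity if and only if it has an *admissible labeling* (Definition 2.4, Theorem 6.1). A labeling assigns an element of $\mathbb F_p$ to each vertex, and admissibility is a condition on the denominators of finitely many rational numbers. The same graphs occur in characteristic $p$, in mixed characteristic, and for quotients of $k[[x,y]]$ by $p$-closed derivations. Theorem 7.3 gives the corresponding criterion for actions on $k[[x,y]]$ that are free off the closed point.

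For example, take a minimal tree with one node, and suppose that exactly $j$ of its legs have determinant divisible by $p$. It occurs if and only if all but at most two legs have determinant $p$ and $|\det N|=p^{j-1}$ (Corollary 6.3). The $\mathbb Z/p$-graphs of [OW] have three legs, with determinants $p$, $p$ and $sp$.

Lorenzini [Lo3] found that $N^{-1}$ has an integral diagonal entry for a large class of singularities, and often an integral column. We show that it has an integral column whenever the graph has a node (Corollary 6.2). We also show that every normal singularity $z^p=f(x,y)$ is a $\mathbb Z/p$-quotient (Corollary 5.3), which answers a question in [LS]. We do not treat larger groups, or the free case in mixed characteristic.

Our necessity proof is numerical. It compares continued fractions of trees along a cover of degree $p$. These fractions are the correction terms of [LS], and they are familiar from the calculus of Eisenbud and Neumann [EN]. For sufficiency we build an inseparable cover by formal plumbing, and then perturb it to a Galois cover. The perturbation uses the Artin–Schreier–Kummer equation of [SOS]. Particular families joining inseparable and Galois quotients appear in [LS]. The treatment of free actions uses the differential forms of Kato's refined Swan conductor [Ka]. It is modeled on the lifting theorems for covers of curves in [He] and [BT].

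### 1.2. Outline

In §2 we define admissible labelings, and in §3 we attach one to every quotient singularity. In §4 we construct covers from labelings, and in §5 we make inseparable covers Galois. The classification is in §6, and free actions are treated in §7. The appendix contains the combinatorial facts about trees that we need.

### 1.3. Notation

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, and $G=\mathbb Z/p$. Weighted graphs are finite, connected and negative definite. A vertex $v$ has self-intersection $-b_v$ and valency $r_v$, and $u\sim v$ means that $u$ is adjacent to $v$. A *node* is a vertex with $r_v\ge3$. The *branches* of a tree at $v$ are the connected components of the complement of $v$. A *leg* is a branch containing no node. A tree is *minimal* if $b_v\geq 2$ whenever $r_v\le2$.

## 2. Resolution graphs and labelings

### 2.1.

A *germ* is a complete normal Noetherian local domain of dimension $2$ with residue field $k$. Its characteristic is $p$ or $0$. A *$\mathbb Z/p$-quotient singularity* is a singular germ $B^G$, where $B$ is a regular germ. Working with complete rings does not affect resolution graphs [OW, §3.3].

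A *model* of a germ $A$ is a proper birational morphism $X\to\operatorname{Spec}A$, with $X$ regular, whose reduced closed fiber $E=\sum E_v$ is a divisor with simple normal crossings. A *crossing* is a point where two components meet. We identify a vertex $v$ of the dual graph with the valuation $\operatorname{ord}_{E_v}$. A singular germ has a minimal model, which all other models dominate. Its dual graph is the resolution graph.

### 2.2.

Let $\Gamma$ be a tree with intersection matrix $N$. Put $\langle v,u\rangle=-(N^{-1})_{vu}$ and $\alpha(v)=\langle v,v\rangle$. For $u\sim v$, the *slope* $m(v,u)$ is the positive rational number defined recursively by the first of the following formulas. The second follows by Gaussian elimination.
$$\frac1{m(v,u)}=b_u-\sum_{w\sim u,\ w\ne v}m(u,w),\qquad \frac1{\alpha(v)}=b_v-\sum_{u\sim v}m(v,u).\tag{2.1}$$
If $\Gamma$ comes from a model and $P\in E_v$, we set $m(v,P)=m(v,u)$ when $P=E_v\cap E_u$, and $m(v,P)=0$ when $P$ is not a crossing.

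**Remark 2.2.** The following facts are immediate from (2.1).

1. If a rational cycle is orthogonal to all curves of the branch at $v$ containing $u$, then its coefficient at $u$ is $m(v,u)$ times its coefficient at $v$.
2. Blowing up $P$ adds $1$ to $m(v,P)$ for each $E_v$ through $P$. It changes no other slope at an old vertex, and no $\alpha(v)$. So $\alpha(v)$ and $m(v,P)\bmod\mathbb Z$ do not depend on the model.
3. The new curve has at most two crossings, and its slopes there lie in $(0,1)$.

**Definition 2.3.** A finite list of rational numbers is *regular of size $\alpha$* if at most two entries are non-integral and the product of their denominators is $\alpha$. A vertex $v$ is *regular* if its slopes form a regular list of size $\alpha(v)$.

By Proposition A.3, a tree blows down to the empty graph exactly when all its vertices are regular.

**Definition 2.4.** A *labeling* of $\Gamma$ is a nonzero vector $\ell=(\ell_v)$ over $\mathbb F_p$ with no two adjacent zeros. It is *admissible at $v$* if the following holds.

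- If $\ell_v=0$, the numbers $p\,m(v,u)$, for $u\sim v$, form a regular list of size $\alpha(v)/p$.
- If $\ell_v\ne0$, choose integers $c_u\equiv\ell_u/\ell_v \pmod p$. Then the numbers
$$\frac{m(v,u)-c_u}{p}\quad(u\sim v),\qquad\text{together with}\qquad\frac{\sum_{u\sim v} c_u-b_v}{p},$$
form a regular list of size $p\,\alpha(v)$.

The labeling is *admissible* if it is admissible at every vertex. The choice of the $c_u$ is irrelevant.

**Example 2.5.** Let $p=2$. Join two $(-2)$-vertices $v$ and $u$ through a $(-4)$-vertex $w$. Attach three $(-2)$-leaves to $v$ and two to $u$. Label $v$ and $u$ by $0$ and all other vertices by $1$. The lists at $v,w,u$ are $(1,1,1,\frac23)$, $(1,\frac12,-2)$, $(1,1,1)$, and the required sizes are $3,2,1$. At the leaves the lists are $(\frac34,-1)$ and $(\frac12,-1)$, and the required sizes are $4$ and $2$. So the labeling is admissible.

## 3. Extensions of degree $p$

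Let $A\subset B$ be a finite extension of germs whose fraction field extension $L/F$ has degree $p$ and is Galois or purely inseparable. Let $X$ be a model of $A$, with graph $\Gamma$. Let $\bar Y$ be its normalization in $L$, and let $Y$ be the minimal model of $B$ dominating $\bar Y$. Write $\Delta$ for the graph of $Y$ and $\pi:Y\to X$ for the projection.

If a vertex $v$ has a unique extension to $L$, we denote it by $v'$. Its ramification index $e_v$ and residue degree $f_v$ then satisfy $e_vf_v=p$. We call $X$ *unsplit* if every vertex has a unique extension.

**Lemma 3.1.** *Suppose that $B$ is regular.*

1. *If $A$ is singular, its minimal model is unsplit.*
2. *If $X$ is unsplit, then each vertex $w$ of $\Delta$ is the only extension of its restriction $\bar w$ to $F$. Each crossing on $E_w$ is the only point of $E_w$ over its image in $E_{\bar w}$.*

**Proof.** Only the Galois case needs an argument. Let $w$ be an exceptional divisor over $B$ that is not $G$-stable. Blow up its successive centers as long as they are fixed by $G$. This gives an equivariant model $Y_0$ with $G$-stable components, on which the center of $w$ is a non-fixed closed point $P$. The point $P$ is not a crossing, and $Y_0\to Y_0/G$ is étale at $P$. Resolving $Y_0/G$ therefore gives a model of $A$ on which the center of $\bar w$ is a closed point. So $\bar w$ is not a curve on the minimal model, which proves (1).

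In (2), suppose that such a $w$ appears on $Y$. No curve of $Y$ over $P$ is $G$-stable, so all of them are contracted in $\bar Y$. The last one created is a $(-1)$-curve of valency at most $2$, contradicting the minimality of $Y$. Hence all components of $Y$ are stable. Since $\Delta$ is a tree, all crossings are fixed. ∎

**Lemma 3.2.** *Suppose that $X$ is unsplit and $\Delta$ is a tree. Then $\Gamma$ is a tree. If $Q=E_v\cap E_u$, exactly one point of $E_{v'}$ lies over $Q$. The interior of the path from $v'$ to $u'$ is contracted to $Q$, together with all branches leaving that interior. The blow-up of $X$ at $Q$ is unsplit.*

**Proof.** By going-down, every point of $\bar Y$ over $Q$ lies on the curves over both $E_v$ and $E_u$. Its fiber in $Y$ is connected and joins $E_{v'}$ to $E_{u'}$. This fiber meets no other non-contracted component, and the fibers of distinct points are disjoint. So a cycle in $\Gamma$ would produce a cycle upstairs. So would a second point of $E_{v'}$ over $Q$, or two curves over the exceptional curve of the blow-up. ∎

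**Lemma 3.3.** *Suppose that $\Gamma$ and $\Delta$ are trees and that $v$ has a unique extension. Then $\alpha(v')=e_v\alpha(v)/f_v$. If $E_{v'}\to E_v$ sends $P$ to $Q$ with ramification index $f_P$, then*
$$e_v\,m(v',P)\equiv f_P\,m(v,Q)\pmod{\mathbb Z}.$$
*More precisely, suppose that $Q=E_v\cap E_u$, with local equations $t_v,t_u$. Then $P$ is a crossing $E_{v'}\cap E_w$, and*
$$w(t_u)=f_P,\qquad e_v\,m(v',P)=w(t_v)+f_P\,m(v,u).\tag{3.4}$$

**Proof.** Put $E_v^*=\sum_u\langle v,u\rangle E_u$. The projection formula gives
$$\pi^*E_v^*=f_vE_{v'}^*,\tag{3.5}$$
and comparing coefficients at $v'$ gives the first claim.

The branch at $P$ is connected and contains no curve dominating $E_v$. So it maps into the branch $\Sigma$ at $Q$, or to $Q$ if $\Sigma$ is empty. Let $\Theta$ be the sum of $E_v$ and a rational cycle on $\Sigma$, chosen orthogonal to $\Sigma$. Then $\pi^*\Theta$ is orthogonal to the branch at $P$, and Remark 2.2(1) gives both formulas for the slope. Finally, near $P$ the divisor of $t_u$ is $w(t_u)E_w$. Restricting it to $E_{v'}$ gives $w(t_u)=f_P$. ∎

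In the situation of Lemma 3.2, call a labeling $\ell$ *adapted* if it has the following two properties. First, $\ell_v\ne0$ exactly when $e_v=p$. Second, for all $u\sim v$,
$$\ell_v\,w(t_v)+\ell_u\,w(t_u)=0\quad\text{in }\mathbb F_p$$
for every $w$ on the path from $v'$ to $u'$. Call a slope at $v'$ *extra* if its point does not lie over a crossing.

**Lemma 3.6.** *Let $\ell$ be adapted. The extra slopes at $v'$ lie in $\frac1{e_v}\mathbb Z$. If at most one of them is non-integral, then $v'$ is regular if and only if $\ell$ is admissible at $v$.*

**Proof.** The first claim is part of Lemma 3.3. That lemma also shows that $\alpha(v')$ is the size required in Definition 2.4. By (3.4), the slope at $v'$ toward $u'$ is congruent modulo $\mathbb Z$ to $p\,m(v,u)$ if $\ell_v=0$, and to $(m(v,u)-c_u)/p$ if $\ell_v\ne0$.

In the second case, (2.1) shows that the sum of all slopes at $v'$ is congruent to
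$$-\frac1{\alpha(v')}=\frac{\sum_u m(v,u)-b_v}{p}.$$
So the extra slopes sum to $(\sum c_u-b_v)/p$ modulo $\mathbb Z$. In both cases the two lists have the same non-integral entries modulo $\mathbb Z$. ∎

**Proposition 3.7.** *If $B$ is regular and $X$ is unsplit, then an adapted labeling exists, and every adapted labeling is admissible.*

**Proof.** By Proposition A.3, each vertex of $\Delta$ is regular and its slopes have pairwise coprime denominators. The second claim therefore follows from Lemma 3.6.

Let $u\sim v$, and let $v'=w_0,w_1,\dots,w_n=u'$ be the path in $\Delta$. We claim that for $0<i<n$, every slope at $w_i$ pointing off the path is an integer.

Pass to a blow-up of $X$ on which $\bar w_i$ appears. By Lemma 3.1(2), we may apply Lemma 3.3 to $\bar w_i$. Moreover, the two points $P_\pm$ of $E_{w_i}$ on the path are the only points over their images $Q_\pm$. As in the proof of Lemma 3.3, the branches at $Q_-$ and $Q_+$ contain $v$ and $u$ respectively. So $\bar w_i$ separates $v$ from $u$, and it was created by blowing up a crossing. By Remark 2.2, its slopes are non-integral exactly at $Q_\pm$.

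If $e_{\bar w_i}=1$, the claim now follows from Lemma 3.3. If $e_{\bar w_i}=p$, that lemma shows that both slopes at $P_\pm$ are non-integral. The claim then follows because $w_i$ is regular.

Put $h_i=(w_i(t_v),w_i(t_u))\in\mathbb Z^2$. The divisors of $t_v$ and $t_u$ are orthogonal to all curves over $E_v\cap E_u$. By the claim and Remark 2.2(1), we get $h_{i-1}+h_{i+1}\in\mathbb Zh_i$. So the lattice $\mathbb Zh_i+\mathbb Zh_{i+1}$ is independent of $i$. Since $h_0=(e_v,0)$ and $h_1=(*,f_v)$, it has index $p$.

This lattice is thus the kernel of a nonzero linear form $(\ell_v,\ell_u)$ modulo $p$. We have $\ell_v=0$ exactly when $e_v=1$, and likewise for $u$. Since $\Gamma$ is a tree, the forms for the various edges can be rescaled to come from a single vector $\ell$, which is then adapted.

If $\Gamma$ has no edge, then $e_v=p$ because $\alpha(v')=e_v/(f_vb_v)$ is an integer, and we take $\ell_v=1$. ∎

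## 4. Plumbing

We now construct covers with a prescribed adapted labeling. They will have local equations $\xi^p-\kappa\xi=f$, with $\kappa=0$ or $\kappa=1$. The case $\kappa=1$ is needed only in §7, and it requires more data.

**Definition 4.1.** A *Swan datum* on a tree $\Gamma$ is a vector $s$ of nonnegative integers, whose reduction modulo $p$ is a labeling, with the following properties.

- (a) $(Ns)_v\in\{0,1\}$ if $p\nmid s_v$, and $(Ns)_v=2-r_v$ if $p\mid s_v$.
- (b) If $p\mid s_v$, there are distinct $a_u\in k$, for $u\sim v$, such that the form $\omega_v=\prod_{u\sim v}(z-a_u)^{-s_u-1}\,dz$ is exact.

If $s_v=0$, then (a) forces $r_v=1$ and $s_u=1$.

**Lemma 4.2.** *Let $f=\gamma\, t^{-a}z^{-b}$, with $\gamma\in k[[t,z]]^\times$ and $p\nmid a$. If $\kappa=1$, assume that $a>0$ and $b\ge0$. Then the normalization of $k[[t,z]]$ in the extension $\xi^p-\kappa\xi=f$ is resolved by a chain of rational curves joining the curves over the two axes. The chain may be taken empty if $p\mid b$. All these curves $w$ satisfy $a\,w(t)+b\,w(z)\equiv0\pmod p$.*

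**Proof.** If $\kappa=0$, we may reduce $a$ and $b$ modulo $p$. The element $\varpi=1/\xi$ satisfies
$$\varpi^p=\gamma^{-1}(1-\kappa\varpi^{p-1})\,t^az^b.$$
Absorbing the unit into $t$ gives the toric equation $\varpi^p=t^az^b$. The Hirzebruch–Jung resolution of its normalization has the stated properties. ∎

The next lemma is standard.

**Lemma 4.3.** *Let $\mathfrak X$ be a regular Noetherian formal surface over $k$. Suppose that its reduced subscheme $E$ is a connected projective divisor with simple normal crossings and negative definite intersection matrix. Then $\mathfrak X$ is the completion of a model of a germ.*

**Proof.** Choose a cycle $Z>0$ such that $\mathcal O(-Z)$ is ample on $E$. For large $n$, the sheaf $\mathcal O_Z(-nZ)$ is globally generated, and $H^1(\mathcal O_Z(-jZ))=0$ for all $j\ge n$. So its sections lift to $\mathfrak X$, and two global functions $\phi_1,\phi_2$ generate $\mathcal O(-nZ)$.

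These functions define a finite morphism from $\mathfrak X$ to the completed blow-up of the closed point of $\operatorname{Spec}k[[\phi_1,\phi_2]]$. By Grothendieck's existence theorem, $\mathfrak X$ is the completion of a scheme $X$ finite over that blow-up. This scheme is regular and connected, and it is a model of $H^0(X,\mathcal O_X)$. ∎

**Proposition 4.4.** *Let $\ell$ be a labeling of a tree $\Gamma$. There are a purely inseparable extension of germs $A\subset B$ of degree $p$ and an unsplit model of $A$ with graph $\Gamma$, such that:*

1. *$\Delta$ is a tree of rational curves, obtained as an unweighted graph from $\Gamma$ by subdividing edges and attaching at most one leg to each $v$ with $\ell_v\neq0$ and $(N\ell)_v\ne0$;*
2. *$\ell$ is adapted.*

*If $\ell$ is the reduction of a Swan datum $s$, there is also a Galois extension with these properties that is étale off the closed point.*

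**Proof.** In the first case take $\kappa=0$, and let $s$ be any nonnegative lift of $\ell$. In the second take $\kappa=1$. We will glue using the following observation.

(†) Let $V$ be an affine curve with an étale coordinate $z$, and let $h\in\mathcal O(V)$ and $a\in\mathbb Z$. Suppose that $h$ is a unit and $p\nmid a$, or that $dh/dz$ is a unit. Then $t^{-a}h$ can be carried to any given $t^{-a}(h+O(t))$ by an automorphism of $\mathcal O(V)[[t]]$ that is the identity on $V$ and on its normal bundle.

Indeed, in the first case we multiply $t$ by an $a$-th root of a unit. In the second we move $z$ using Hensel's lemma.

*Step 1: vertices.* For each $v$, take the total space of $\mathcal O_{\mathbb P^1}(-b_v)$, with coordinates $(z,t)$ and $(z_\infty,t_\infty)=(1/z,z^{b_v}t)$. Choose distinct points $a_u\in k$, for $u\sim v$. Complete along the zero section with these points removed. Put
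$$f_v=t^{-s_v}h_v(z),\qquad h_v=\prod_{u\sim v}(z-a_u)^{-s_u}.$$
At infinity, $f_v$ is a unit times $z_\infty^{(Ns)_v}t_\infty^{-s_v}$.

There is one exception. If $\kappa=1$ and $p\mid s_v$, take the $a_u$ from Definition 4.1(b), and define $h_v$ by integrating the partial fraction expansion of $\omega_v$. Then $h_v$ has a pole of order exactly $s_u$ at each $a_u$, and no other poles. At infinity, $f_v=t_\infty^{-s_v}H(z_\infty)$, and $dH$ is regular and nonvanishing there by Definition 4.1(a). So the polar part of $H$ is a $p$-th power $q^p$, with $q=0$ if $s_v=0$.

In this case we remove $\infty$ from the chart. We glue back a small neighborhood of it carrying the function $t_\infty^{-s_v}(H-q^p)$. To do so, apply (†) to this function and to
$$t_\infty^{-s_v}(H-q^p)+q\,t_\infty^{-s_v/p},$$
which defines the same Artin–Schreier cover as $f_v$.

*Step 2: edges.* For $u\sim v$, write
$$h_v(a_u+T)=T^{-s_u}U_v(T),\qquad h_u(a_v+T)=T^{-s_v}U_u(T).$$
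Since $\Gamma$ is a tree, we can scale the functions $h_v$ in Step 1 by constants so that $U_v(0)=U_u(0)$ for every edge. Call this common value $c$. On the completion of $\operatorname{Spec}k[t_v,t_u]$ along the axes, put
$$f_{vu}=c^{-1}\,U_v(t_u)\,U_u(t_v)\,t_v^{-s_v}t_u^{-s_u}.$$
With $t=t_v$ and $z=a_u+t_u$, we have $f_{vu}=f_v\cdot(1+O(t))$, and symmetrically for $u$.

If $p\mid s_v$, then $p\nmid s_u$, so $dh_v\ne0$. Hence, after we remove finitely many points other than the origin, (†) applies on both punctured axes. It glues them into the vertex charts so that the functions agree. Attaching the edge charts one at a time gives a regular formal surface $\mathfrak X$ with graph $\Gamma$. The self-intersections are $-b_v$ because (†) preserves normal bundles.

*Step 3: the cover.* The rings of the charts are excellent, so their normalizations in $\xi^p-\kappa\xi=f$ glue to a coherent algebra on $\mathfrak X$. By Lemma 4.3 and the existence theorem, we obtain a model $X$ of a germ $A$ and a finite normal cover $\bar Y\to X$. If $\kappa=1$, the cover is Galois, and it is étale off $E$ because $f$ has no other poles. It remains to resolve $\bar Y$.

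Lemma 4.2 applies at every crossing. If $p\nmid s_v$, it applies at all other points of $E_v$, except at $\infty$ when $\kappa=1$ and $(Ns)_v=1$.

Suppose that $p\mid s_v$, and consider a point of $E_v$ that is not a crossing. If $\kappa=0$, the cover adjoins $z^{1/p}$. If $\kappa=1$, then locally $f=t^{-s_v}H$, with $H$ regular and $dH$ nonvanishing on $E_v$. The cover is then
$$\xi_1^p-t^{(p-1)s_v/p}\,\xi_1=H.\tag{4.5}$$
In both cases $\bar Y$ and its reduced exceptional curve are regular there.

At the remaining points we have $f=z/t^{s_v}$ in suitable coordinates. Blow up $s_v$ times along the curve $z=0$. At each new crossing, $f$ is a monomial with consecutive nonpositive exponents, so Lemma 4.2 applies. Elsewhere on the $j$-th new curve we have $f=z_j/t^{s_v-j}$, with $z_j=z/t^j$, so Lemma 4.2 or (4.5) applies. The fiber upstairs is therefore a chain.

Over each curve considered here lies a single curve. It is an isomorphic copy, the Frobenius cover, or the curve $\xi^p-\xi=z$ for a coordinate $z$. All of these are rational. So $\bar Y$ is connected, and $B=H^0(\bar Y,\mathcal O_{\bar Y})$ satisfies (1). Property (2) follows from the congruence in Lemma 4.2 and these local descriptions. ∎

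**Corollary 4.6.** *If $\ell$ is admissible, the germ $B$ of Proposition 4.4 is isomorphic to $k[[x,y]]$.*

**Proof.** By Lemma 3.6, every $v'$ is regular. These vertices include all nodes of $\Delta$, so $\Delta$ blows down to the empty graph by Proposition A.3. Castelnuovo's criterion [Li, §27] shows that $B$ is regular. ∎

## 5. From inseparable covers to Galois covers

We will use the following form of Hensel's lemma.

**Lemma 5.1.** *Let $\delta\neq 0$ and $c$ lie in the maximal ideal of a complete Noetherian local domain, and let $\varphi$ be a power series over it. Suppose that $\varphi'(c)\mid\delta$ and $\delta^n\mid\varphi(c)$, with $n\ge3$. Then $\varphi$ has a unique root congruent to $c$ modulo $\delta^2$. This root is congruent to $c$ modulo $\delta^{n-1}$.*

**Proof.** Substitute $c+\varphi'(c)h$, divide by $\varphi'(c)^2$, and solve for $h$ by the usual Hensel lemma. ∎

**Theorem 5.2.** *Let $A\subset B=k[[x,y]]$ be a purely inseparable extension of germs of degree $p$, with $A$ singular.*

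1. *$A$ is isomorphic to a $\mathbb Z/p$-quotient singularity.*
2. *Some $\mathbb Z/p$-quotient singularity of mixed characteristic has the same resolution graph as $A$.*

**Proof.** Choose $g\in\mathfrak m_A$ with $F=L^p(g)$. After a general linear change of coordinates, $g(0,y)\ne0$ and $g_y\ne0$. Then $A$ and $B$ are finite over $k[[S,T]]$, where $S=x^p$ and $T=g$. The element $y^p$ generates $F$ over $\operatorname{Frac}k[[S,T]]$, and its minimal polynomial $\psi$ is separable.

Choose a nonzero $\delta\in(S,T)k[[S,T]]$ that is divisible in $B$ by $g_y$ and by $\psi'(y^p)$. Put $\varepsilon=\delta^M$, with $M$ large.

*Step 1: the action.* For (1), set
$$\Lambda=k,\qquad \zeta=1,\qquad R_0=k[[S,T]],\qquad\Phi(x)=x^p-\varepsilon^{p-1}x.$$
For (2), let $\Lambda=W(k)[\zeta]$, with $\zeta$ a primitive $p$-th root of unity. Lift $g$ and $\delta$ to $\Lambda$, and set
$$R_0=\Lambda[[S,T]]/(\zeta-1-\varepsilon^2),\qquad\Phi(x)=\frac{(1+\varepsilon x)^p-1}{\varepsilon^p}.$$
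Here $R_0$ is regular of characteristic $0$, and $p$ is a unit times $\varepsilon^{2p-2}$. So in both cases $\Phi\in R_0[x]$ and $\Phi\equiv x^p\pmod\varepsilon$. Put
$$R'=R_0[x]/(\Phi(x)-S),\qquad B'=R'[[y]]/(g(x,y)-T).$$
Then $B'$ is a regular germ with parameters $x,y$. It is finite over $R_0$, and $B'/\varepsilon B'=B/\varepsilon B$. In particular, $g_y$ divides $\delta$ in $B'$.

The formula $\sigma(x)=\zeta x+\varepsilon$ defines an $R_0$-automorphism of $R'$ of order $p$, with $\sigma(x)-x\equiv\varepsilon\pmod{\varepsilon^2}$. By Lemma 5.1, the equation $g(\sigma x,y_1)=T$ has a unique solution $y_1\equiv y\pmod{\delta^{M-1}}$. Setting $\sigma(y)=y_1$ extends $\sigma$ to $B'$. This extension is the identity modulo $\delta^{M-1}$, and it has order $p$ by uniqueness. Let $A'=(B')^\sigma$.

*Step 2: approximating invariants.* Put $n=M-p-1$. We claim that every $a\in A$ is congruent modulo $\delta^n$ to some $a'\in A'$.

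Let $\nabla=(\sigma-1)/\varepsilon$. The operator $\delta\nabla$ preserves $B'$, and it induces a derivation $\theta$ of $B/\delta^{M-1}B$ with $\theta(g)=0$. Since $da\wedge dg=0$, we have $g_y\theta(a)=a_y\theta(g)=0$. So a lift $\tilde a\in B'$ of $a\bmod\varepsilon$ satisfies $\nabla\tilde a\in\delta^{M-3}B'$. Hence $\nabla^j\tilde a\in\delta^nB'$ for $1\le j\le p-1$.

Write $\tilde a=\sum_{i<p}c_ix^i$, with $c_i\in\operatorname{Frac}A'$. On $R'/\varepsilon R'$, the operator $\nabla$ is $d/dx$. So the matrix $(\nabla^jx^i)_{1\le i,j\le p-1}$ is triangular modulo $\varepsilon$, with diagonal entries $j!$, and it is invertible over $R'$. It follows that $c_i\in\delta^nB'$ for $i\ge1$. We take $a'=c_0$.

*Step 3: proof of (1).* Apply Lemma 5.1 to $\psi$ and $(y^p)'$. It gives a root of $\psi$ in $B'$, which is $\sigma$-invariant by uniqueness. So $F$ embeds into $\operatorname{Frac}A'$ over $\operatorname{Frac}R_0$. The rings $B$ and $B'$ are free of the same rank over $R_0$, so this embedding is an isomorphism. Taking integral closures of $R_0$ gives $A\cong A'$.

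*Step 4: proof of (2).* Let $X$ be the minimal model of $A$, and let $\pi:Y\to X$ be as in §3. The fibers of $\pi$ are connected, and $Y$ is obtained from $\operatorname{Spec}B$ by blowing up points. The blow-up of a point with parameters $z_1,z_2$ has the equation $z_1T_2=z_2T_1$. So we can perform the same blow-ups over $B'$, obtaining a model $Y'$ that agrees with $Y$ modulo $\mathfrak m^n$. We identify their exceptional curves.

Write $X$ as the blow-up of an $\mathfrak m_A$-primary ideal $I=(a_1,\dots,a_r)$. Cover $E$ by finitely many open sets, on each of which some $a_i$ generates $I\mathcal O_X$ and each $E_v$ has an equation $t=a/a_i^j$ with $a\in A$. Over such an open set, the divisors of $a$ and $a_i$ are exceptional. For large $n$, Nakayama's lemma shows that $a'$ and $a_i'$ have the same divisors at the corresponding points of $Y'$.

Thus $I'=(a_1',\dots,a_r')$ becomes invertible on $Y'$. Let $X'$ be the normalized blow-up of $I'$ in $A'$, and let $\pi':Y'\to X'$ be the induced map. For large $n$, the maps $(a_i)$ and $(a_i')$ to $\mathbb P^{r-1}_k$ agree on the exceptional curve. So the reduced closed fiber $E'$ of $X'$ has a finite map to $E$, through which $\pi$ factors on that curve. This map is bijective because the fibers of $\pi$ are connected.

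Let $E_v'$ be the component over $E_v$. The only divisor above it is $v'$. Its residue degree is at most $f_v$. Its ramification index is at most $e_v$, since $t'=a'/(a_i')^j$ has $v'(t')=e_v$. Their product is $p$, so equality holds in both. Hence $E'_v\to E_v$ is birational, and so is an isomorphism.

Moreover, $t'$ has the same divisor upstairs as $t$, so it is a local equation of $E_v'$. Thus each $E_v'$ is a regular Cartier divisor, and $X'$ is regular. Finally, $\pi'^*E_v'=\pi^*E_v$ gives $E'_v\cdot E'_u=E_v\cdot E_u$. So $X'$ is a model with the same graph as $X$. ∎

**Corollary 5.3.** *Every singular normal ring $k[[x,y,z]]/(z^p-f(x,y))$ is a $\mathbb Z/p$-quotient singularity.*

**Proof.** It has the purely inseparable extension $k[[x^{1/p},y^{1/p}]]$, of degree $p$. ∎

For $z^p+x^c+y^d$, this was proved in [LS] when $c\equiv d\equiv1\pmod p$. The case of general $c,d$ prime to $p$ was raised there as a question.

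## 6. Classification of resolution graphs

**Theorem 6.1.** *The resolution graph of a $\mathbb Z/p$-quotient singularity is a minimal tree of rational curves. For a minimal tree $\Gamma$, the following are equivalent.*

1. *$\Gamma$ is the resolution graph of a $\mathbb Z/p$-quotient singularity of characteristic $p$.*
2. *$\Gamma$ is the resolution graph of a $\mathbb Z/p$-quotient singularity of mixed characteristic.*
3. *$\Gamma$ is the resolution graph of a germ having $k[[x,y]]$ as a purely inseparable extension of degree $p$.*
4. *$\Gamma$ has an admissible labeling.*

**Proof.** The first sentence, which goes back to [Lo1], follows from Lemmas 3.1 and 3.2 and Lüroth's theorem. Each of (1), (2) and (3) implies (4), by Lemma 3.1 and Proposition 3.7. Proposition 4.4 and Corollary 4.6 show that (4) implies (3). Theorem 5.2 shows that (3) implies (1) and (2). ∎

**Corollary 6.2.** *If the resolution graph of a $\mathbb Z/p$-quotient singularity has a node, then it has a node $v$ such that the $v$-th column of $N^{-1}$ is integral and $p$ divides $(N^{-1})_{vv}$.*

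**Proof.** By Lemma A.2, some node $v$ has three non-integral slopes. An admissible labeling must vanish at $v$. Taking an adapted one shows that $e_v=1$ and $f_v=p$. By (3.5), we have $e_u\langle v,u\rangle=p\langle v',u'\rangle$ for all $u$. The number $\langle v',u'\rangle$ is an integer because $\Delta$ is unimodular. ∎

**Corollary 6.3.** *Let $\Gamma$ be a minimal tree with exactly one node. Let $d_1,\dots,d_r$ be the determinants of its legs at the node, and suppose that exactly $j$ of them are divisible by $p$. Then $\Gamma$ is the resolution graph of a $\mathbb Z/p$-quotient singularity if and only if all but at most two of the $d_i$ equal $p$ and $|\det N|=p^{j-1}$.*

**Proof.** The slopes at the node $v$ have denominators $d_i\ge2$, and $\alpha(v)=\prod d_i/|\det N|$ by (A.1). An admissible labeling must vanish at $v$. For a labeling that vanishes at $v$, admissibility at $v$ is exactly the stated condition.

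Conversely, assume the condition. Label $v$ by $0$ and its neighbors by $1$. Continue along the legs so that $(N\ell)_w=0$ whenever $r_w=2$. This recursion produces no two adjacent zeros. In the cover of Proposition 4.4, the only node of $\Delta$ is $v'$, and it is regular by Lemma 3.6. So $B$ is regular by Proposition A.3, and Theorem 6.1(3) holds. ∎

**Remark 6.4.** A minimal chain occurs exactly when its determinant is $p$. Indeed, $pN^{-1}$ is integral by (3.5), and the two ends $v,w$ have $\langle v,w\rangle=1/|\det N|$. Conversely, these chains resolve the toric rings $k[[x,y]]^{\mu_p}$.

## 7. Actions that are free off the closed point

Let $G$ act on $B=k[[x,y]]$, freely off the closed point. Let $X$ be an unsplit model of $A=B^G$. We keep the notation of §3.

**Lemma 7.1.** *The tree $\Delta$ consists of the paths joining the vertices $v'$, together with at most one further leg at each $v'$ with $e_v=p$. Each such leg has determinant $p$.*

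**Proof.** Let $\Sigma$ be a branch that leaves the union of these paths at a vertex $w_0$. By Proposition A.3, its determinant $D$ is the denominator of its slope. By Lemma 3.6 and the proof of Proposition 3.7, we have $D=1$, with at most one exception $D=p$ at each $v'$ with $e_v=p$. A leg inside $\Sigma$ has determinant at least $2$, because $Y$ is minimal. It therefore suffices to show that $\Sigma$ contains no node.

Otherwise, choose a node $w\in\Sigma$ farthest from $w_0$. It has two legs pointing away from $w_0$, with determinants $d_1,d_2\ge2$. Since $w$ is regular, $\alpha(w)=d_1d_2$. By Lemma 3.1(2), these legs and the branch toward $w_0$ give three distinct points of $E_{\bar w}$. The branch at the third point contains all curves of $X$.

The curve $\bar w$ is created by blowing up a point over $X$, and the third point is one of its crossings at that time. So by Remark 2.2, the slope at one of the first two points is integral. Lemma 3.3 then gives $d_1=p$ or $d_2=p$.

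Let $C$ be the product of the determinants of the other branches at $w_0$. By (A.1), we have $\alpha(w_0)=DC$ and $\langle w_0,w\rangle\ge d_1d_2C$. Definiteness gives $\alpha(w_0)\alpha(w)>\langle w_0,w\rangle^2$. Hence $D>d_1d_2>p$, a contradiction. ∎

Write $L=F(\xi)$, with $\xi^p-\xi=f$. The *Swan conductor* $s_v\ge0$ is the least pole order along $E_v$ of a function $f+h^p-h$. We recall the standard facts about it (see [Ka]). A positive pole order is minimal exactly when the leading term is not a $p$-th power. If $p\nmid s_v$, then $e_v=p$ and the different has exponent $(p-1)(s_v+1)$. If $p\mid s_v$, then $e_v=1$ and the exponent is $(p-1)s_v/p$.

The next lemma is a Riemann–Hurwitz formula. Compare [Wa] for the case of base change of curves.

**Lemma 7.2.** *If $p\mid s_v$, then $(Ns)_v=2-r_v$. If $p\nmid s_v$, then $(Ns)_v$ is the number $\iota_v\in\{0,1\}$ of non-integral extra slopes at $v'$.*

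**Proof.** Put $R=\sum s_vE_v$, and let $\bar E=\sum\bar E_v$ be the reduced exceptional curve of $\bar Y$. The cover is étale off $E$, so $K_{\bar Y}+\bar E$ is the pullback of $K_X+E+(1-\frac1p)R$.

We intersect both sides with $\bar E_v$, using Lemma 7.1 and adjunction on $Y$. On the left, a contracted chain between two components contributes $1$, and a contracted leg of determinant $p$ contributes $1-\frac1p$. Thus
$$r_v-2+\Big(1-\frac1p\Big)\iota_v=f_v\Big(r_v-2+\Big(1-\frac1p\Big)(Ns)_v\Big).$$
Now substitute $f_v=1$ if $p\nmid s_v$, and $f_v=p$, $\iota_v=0$ if $p\mid s_v$. ∎

**Theorem 7.3.** *A minimal tree is the resolution graph of $k[[x,y]]^G$, for an action of $G=\mathbb Z/p$ that is free off the closed point, if and only if it has a Swan datum whose reduction modulo $p$ is admissible.*

**Proof.** Sufficiency follows from Proposition 4.4 and Corollary 4.6. For necessity, let $X$ be the minimal model, and let $s$ be the vector of Swan conductors. Lemma 7.2 gives condition (a) of Definition 4.1.

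At a crossing $Q=E_v\cap E_u$, the cover is defined by some $f\in k[[t_v,t_u]][1/t_vt_u]$. By taking $p$-th roots repeatedly, we may assume that no monomial of $f$ with a negative exponent is a $p$-th power. Then
$$f=\gamma\,t_v^{-s_v}t_u^{-s_u},\qquad\gamma\in k[[t_v,t_u]].$$
We have $s_v+s_u>0$, because the cover is not split at $Q$, by Lemma 3.2.

Blow up $Q$. The new model is unsplit, and $r_v$ and $\iota_v$ are unchanged. So $(Ns)_v$ is unchanged, by Lemma 7.2. This means that the new curve has Swan conductor $s_v+s_u$, and hence $\gamma$ is a unit. By our normalization of $f$, the numbers $s_v$ and $s_u$ are not both divisible by $p$. Lemma 4.2 now shows that $s\bmod p$ is an adapted labeling. (If there is no edge, (a) shows that it is nonzero.) It is admissible by Proposition 3.7.

It remains to check (b). If $s_v=0$, then $\omega_v=(z-a_u)^{-2}dz$, which is exact. Suppose that $p\mid s_v$ and $s_v>0$. Given an equation $t$ of $E_v$ and a representative $f$ of minimal pole order, put
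$$\eta=d\big((t^{s_v}f)|_{E_v}\big).$$
This form is nonzero and independent of the choice of $f$. Changing $t$ multiplies it by an $s_v$-th power. So these forms define a rational section of $\Omega_{E_v}\otimes\mathcal O(s_vE_v)$, a line bundle of degree $-2-b_vs_v$.

By the local description of $f$, this section has a pole of order exactly $s_u+1$ at each crossing $a_u$. It is regular elsewhere, because the cover is étale off $E$. By (a), we have $\sum(s_u+1)=2+b_vs_v$, so it has no zeros. Choose the coordinate $z$ on $E_v$ so that $\infty$ is not a crossing. For one rational choice of $t$ and $f$, the exact form $\eta$ has the same divisor as $\omega_v$ modulo $p$. So $\omega_v/\eta$ is a $p$-th power, and $\omega_v$ is exact. ∎

**Remark 7.4.** A labeling determines $Ns$ through condition (a), so it lifts to at most one Swan datum. Theorem 7.3 therefore involves only finitely many candidates.

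Condition (b) is a finite system of polynomial equations in the distinct points $a_u$. For $p\le3$ it follows from (a), so the criterion is purely numerical in that case. Indeed, for $p=2$ the form $\omega_v$ is a square times $dz$. For $p=3$ it is a cube times $\prod_{i=1}^n(z-a_i)\,dz$ with $n\equiv1\pmod3$, and $(z^n-1)\,dz$ is exact.

**Example 7.5.** The graph $E_8$ is unimodular, with legs of determinants $2,3,5$. By Corollary 6.3, it occurs exactly for $p=2,3,5$. For $p=5$, take $s=(1,3,5,4,3,2,1)$ along the long chain and $s=2$ on the remaining vertex. This is a Swan datum with admissible reduction, in agreement with Artin's étale $\mathbb Z/5$-cover of the punctured $E_8^1$ singularity [Ar2].

## Appendix A. Continued fractions of trees

For a forest $\Sigma$, let $D(\Sigma)$ be the absolute value of the determinant of its intersection matrix, with $D(\emptyset)=1$. Let $[v,w]$ be the path from $v$ to $w$ in a tree $\Gamma$. If $\Sigma$ is the branch at $v$ containing $u\sim v$, Cramer's rule gives the standard formulas (cf. [EN])
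$$m(v,u)=\frac{D(\Sigma\setminus u)}{D(\Sigma)},\qquad\langle v,w\rangle=\frac{D(\Gamma\setminus[v,w])}{D(\Gamma)}.\tag{A.1}$$
If $\Sigma$ is a leg, the first fraction is in lowest terms.

**Lemma A.2.** *A minimal tree with a node has a node with at least three non-integral slopes.*

**Proof.** By (2.1), the slope toward any leg lies in $(0,1)$.

Let $v_0,\dots,v_n$ be a path between two nodes with no node in its interior. Since $\alpha(v_0)>0$, we have $m(v_0,v_1)\,m(v_1,v_0)<1$. If $m(v_0,v_1)\ge1$, then $m(v_1,v_0)<1$. Induction using (2.1) then gives $m(v_n,v_{n-1})<1$. So each such path contributes a non-integral slope at one of its ends.

If there are $q$ nodes, there are $q-1$ such paths, and at least $q+2$ legs attached to nodes. So the nodes have at least $2q+1$ non-integral slopes in total. ∎

**Proposition A.3.** *Suppose that a tree blows down to the empty graph. Then every vertex is regular. The denominators of its slopes are the determinants of its branches, and they are pairwise coprime.*

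*Conversely, suppose that all nodes of a tree are regular and that at least one vertex is regular. Then the tree blows down to the empty graph.*

**Proof.** Suppose that $\Gamma$ blows down to the empty graph. By Remark 2.2, each vertex has at most two non-integral slopes. Write the slopes at $v$ as $n_i/D_i$, as in (A.1). Then
$$1=D(\Gamma)=b_v\prod_iD_i-\sum_in_i\prod_{j\ne i}D_j.$$
So the fractions $n_i/D_i$ are in lowest terms and the $D_i$ are pairwise coprime. Also $\alpha(v)=\prod D_i$ by (A.1).

For the converse, we use induction on the number of vertices. If there is a node, the tree is not minimal, by Lemma A.2. So we can blow down a vertex that is not a node. The former nodes stay regular and no new node appears, so the induction applies.

If there is no node, then (A.1) at a regular vertex gives $D(\Gamma)=1$. A nonempty minimal chain has determinant at least $2$, so the chain blows down completely. ∎
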